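# On statistics and 1/f noise of molecular random walk with unequal relaxation rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuzovlev's collisional chain of kinetic equations for a test particle in a low-density gas is considered for arbitrary masses and general collision operators. Its moment equations are solved without closure, and the diffusive moments and the fourth cumulant are found at long times. Summing the terms that dominate the diffusive moments gives a hypergeometric path distribution, which reduces to the known Student law at equal relaxation rates. Unequal rates add a logarithm to the 1/f-type spectrum but do not change its exponent. Exponents below unity do occur. It is also shown that the chain does not preserve positivity.

## I. Introduction

In [1] Kuzovlev proposed an infinite chain of kinetic equations for a "Brownian particle" (BP) of mass $M$ among atoms of mass $m$. He treated it in [2] for $M=m$ and in [3] for $M\ne m$, after closing it at the level of densities and flows and assuming that the BP and the atoms relax at the same rate. He obtained an inverse-gamma law of the diffusivity, a Student law of the path, and noise with exponent $2-M/m$ for $M\le m$.

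Two questions were left open in [3]: what happens at unequal rates, and whether the exponent can be less than unity. The only closure-free calculation known to me is in [1]. It treats a different problem, the response to a weak force for $M=m$ and Fokker–Planck operators, and gives a fourth cumulant $\propto t^2\ln^2t$.

Here both questions are answered. The moments (Secs. IV and VII) and the loss of positivity (Sec. VIII) are obtained for the full chain. The path distribution (Sec. VI) is obtained for shortened equations that contain those of [3] as a special case.

All results concern the chain, not Newtonian dynamics. For a tagged sphere in an equilibrium gas of identical hard spheres, the Boltzmann–Grad limit is known to give the ordinary Boltzmann–Lorentz equation at fixed times [4] and Gaussian diffusion at slowly diverging times [5,6].

## II. Basic equations

Set the temperature and $m$ equal to one, and let $\mu=M/m$. The chain of [3] is

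$$
\frac{\partial F_n}{\partial t}=-\mathbf V_n\cdot\frac{\partial F_n}{\partial\mathbf Z}+\Big(\Lambda^{\rm b}+\sum_{j=1}^n\Lambda^{\rm a}_j\Big)\int F_{n+1}\,d\mathbf v_{n+1},\qquad n\ge0,\tag{1}
$$

$$
\mathbf V_n=\frac{\mu\mathbf V+\sum_{j\le n}\mathbf v_j}{\mu+n},\qquad F_n(0)=w_n\,\delta(\mathbf Z)\,G_n,\qquad w_n=1+\frac n\mu .
$$

Here $G_n$ is the Maxwellian of the BP and $n$ atoms. The Boltzmann–Lorentz operators $\Lambda^{\rm a,b}$ include the gas density $\nu$.

Define $L_{\rm a,b}$ by $\Lambda(Gf)=G\,Lf$, and let $\langle\cdot\rangle$ be the Maxwellian average. Assume that in the Maxwellian $L^2$ space:

1. $L_{\rm a,b}$ are self-adjoint and isotropic, and generate Markov semigroups.
2. Their kernels consist of the constants, and they have a spectral gap.
3. The velocity lies in the domain of every power of $L_{\rm a,b}$.

This covers hard spheres (see [7] for the gap) and Fokker–Planck operators.

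Let $R,V,v_j,V_n$ be the components of $\mathbf Z,\mathbf V,\mathbf v_j,\mathbf V_n$ along a fixed axis. Put

$$
\varphi_{\rm a}(\tau)=\langle v\,e^{\tau L_{\rm a}}v\rangle,\qquad \varphi_{\rm b}(\tau)=\langle Ve^{\tau L_{\rm b}}V\rangle,\qquad \Delta=\mu^2\varphi_{\rm b}-\mu\varphi_{\rm a},
$$

$$
D_{\rm a,b}=\int_0^\infty\varphi_{\rm a,b}\,d\tau,\qquad r=\frac{\mu D_{\rm b}}{D_{\rm a}},\qquad b=\mu+n+1,\qquad c=\mu r+n+1 .\tag{2}
$$

For exponential relaxation, $r=\gamma_{\rm a}/\gamma_{\rm b}$ is the ratio of the rates. Thus [3] has $r=1$. Note that $\Delta(0)=0$, $|\Delta|\le\mu$ and $\int_0^\infty\Delta\,d\tau=\mu D_{\rm a}(r-1)$.

The spatial moments $f_n^{(s)}=(s!\,G_n)^{-1}\int R^sF_n\,d\mathbf Z$ obey

$$
\partial_tf_n^{(s)}=V_nf_n^{(s-1)}+\mathcal L_n\Pi f^{(s)}_{n+1},\qquad f_n^{(s)}(0)=w_n\delta_{s0}.\tag{3}
$$

Here $f^{(-1)}=0$, $\mathcal L_n=L_{\rm b}+\sum_{j\le n}L_{{\rm a},j}$, and $\Pi$ averages over the last atom. The normalized moments are $\langle R^s\rangle_n=s!\,\langle f_n^{(s)}\rangle/w_n$.

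We seek weak solutions of (3) whose $L^2$ norms, for each $s$ and on each finite time interval, are at most $C^{n+1}$.

There is at most one such solution. Let $g_n$ be the difference of two solutions at the lowest order where they differ, and let $\chi$ lie in the spectral subspace $|\mathcal L_n|\le\lambda$. Then $\partial_t\langle\chi g_n\rangle=\langle(\mathcal L_n\chi)g_{n+1}\rangle$ and $\mathcal L_{n+1}\chi=\mathcal L_n\chi$. Iterating $j$ times gives

$$
|\langle\chi g_n\rangle|\le C^{n+j+1}\|\chi\|\,(\lambda t)^j/j!\to0 .
$$

Such $\chi$ are dense, so $g_n=0$.

## III. Exact representation of the moments

We combine Hoeffding's decomposition [8] with the identity $1/(\mu+n)=\int_0^1u^{\mu+n-1}du$. A form of this identity was used in [1].

Let $\mathcal H_l$ consist of the functions $g(\mathbf V,\mathbf v_1,\dots,\mathbf v_l)$ that belong to every $L^q$, $q<\infty$, and have zero mean in each $\mathbf v_i$. Let $[g]_n$ be the sum of $g$ over all ordered $l$-tuples of distinct atoms among the first $n$. With $\langle\cdot\rangle_i$ the average over $\mathbf v_i$, define

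$$
Ag=\mu Vg+v_{l+1}g+\sum_{i\le l}\big(v_ig-\langle v_ig\rangle_i\big),\qquad Bg=\sum_{i\le l}\langle v_ig\rangle_i .
$$

Then $Ag\in\mathcal H_l\oplus\mathcal H_{l+1}$ and, after relabelling, $Bg\in\mathcal H_{l-1}$. Each $(l-1)$-tuple has $n-l+1$ extensions to an $l$-tuple, so

$$
\Pi[g]_{n+1}=[g]_n,\qquad V_n[g]_n=\frac{[Ag]_n}{\mu+n}+\Big(1-\frac{\mu+l-1}{\mu+n}\Big)[Bg]_n .\tag{4}
$$

Now consider sequences of the form $z^n[g]_n$ with $0<z\le1$.

- The collision term of (3) evolves such a sequence by $g\mapsto e^{z\tau\mathcal L_l}g$. Thus $z$ acts as a relative gas density.
- Multiplication by $V_n$ replaces $z$ by $uz$. The variable $u$ is integrated against $u^{\mu-1}du$ for $A$, and against $\delta_1(du)-(\mu+l-1)u^{\mu-1}du$ for $B$.
- The first multiplication is special: $V_nw_n=[\mu V+v_1]_n/\mu$ has $z=1$.

Start from $f_n^{(0)}=w_n$ and apply Duhamel's formula $s$ times. This gives a solution of (3) for all $t$. Its norm is polynomial in $n$, so it is the solution singled out in Sec. II.

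After each multiplication, split the state into its constant part and its *excited* part. The excited part consists of the mean-zero part of $\mathcal H_0$ and all $\mathcal H_l$ with $l\ge1$. Then $\langle f_n^{(s)}\rangle$ is a finite sum of terms

$$
\int_{\tau_0+\dots+\tau_s=t}d\tau\int\prod_{i=2}^s\rho_i(du_i)\;z_s^{\,n}\,\Phi(z_1\tau_1,\dots,z_{s-1}\tau_{s-1}),\tag{5}
$$

where $z_1=1$, $z_i=u_2\cdots u_i$ and $|\rho_i|\le C(\delta_1+u^{\mu-1}du)$.

Let $E$ be the set of intervals spent in excited states. Since $\langle V_n\rangle=0$, it contains $1$, $s-1$, and at least one of any two neighbouring intervals. The function $\Phi$ depends only on the excited intervals, and for some $\gamma'>0$

$$
|\Phi|\le C\exp\Big(-\gamma'\sum_{i\in E}z_i\tau_i\Big).\tag{6}
$$

Indeed, the semigroups are contractions on $L^1$ and $L^\infty$, and they decay exponentially on mean-zero functions in $L^2$. By interpolation they decay on such functions in every $L^q$, $1<q<\infty$. By Hölder's inequality, $A$ and $B$ map $L^{q'}$ into $L^q$ whenever $q<q'$. Only finitely many of these maps occur in (5), which proves (6).

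## IV. Diffusive evolution

Consider the moment of order $2s$ with $1\le s<b$, and let $e=|E|$. Then $e\ge s$, with equality only for the *alternating* terms, where $E=\{1,3,\dots,2s-1\}$.

Suppose $e>s$, and choose $\theta$ with $s-1<\theta<\min(s,\mu+n)$. By (6), the first excited interval integrates to at most $C$. Each other excited interval integrates to at most $C\min(t,1/z_{2s})$. The remaining times fill a volume of at most $t^{2s-e}$. The term is therefore bounded by

$$
Ct^{2s-e}\,t^{e-1-\theta}\int\prod_i|\rho_i|(du_i)\,z_{2s}^{\,n-\theta}=O(t^{2s-1-\theta})=o(t^s).
$$

In an alternating term, two factors $V_n$ enclosing an excited interval $\tau$ turn the constant state $z^n$ into

$$
\int_0^1u^{\mu-1}(uz)^n\,\frac{\mu^2\varphi_{\rm b}(uz\tau)+n\varphi_{\rm a}(uz\tau)}{\mu+n}\,du .\tag{7}
$$

The integral of (7) over $\tau>0$ is $d_nz^{n-1}$, where

$$
d_n=\frac{D_{\rm a}(\mu r+n)}{(\mu+n)(\mu+n-1)} .
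$$

The first pair acts on $w_n$ and gives $D_{\rm a}(\mu r+n)/[\mu(\mu+n)]$. This equals $d_nw_{n-1}$ after cancelling the factor $\mu+n-1$.

The constant intervals contribute the volume $(t-\sum_E\tau_i)^s/s!$. After division by $t^s$, dominated convergence applies, because $z_{2s}^{\,n-s+1}$ is integrable for $s<b$. The limit is $w_{n-s}\,d_n\cdots d_{n-s+1}/s!$. We have proved the following.

**Result 1 (full chain).** *For every $n\ge0$ and every positive integer $s<b$,*

$$
\lim_{t\to\infty}\frac{\langle R^{2s}\rangle_n}{t^s}=\frac{(2s)!}{s!}\,D_{\rm a}^s\prod_{i=1}^s\frac{c-i}{(b-i)^2}.\tag{8}
$$

The collision operators enter only through $D_{\rm a}$ and $D_{\rm b}$.

## V. Analysis of shortened equations

Let $W_n(t,k)$ be the sum of the alternating terms of all orders $2s$, with weights $(-k^2)^s$. Equivalently, we discard from the Fourier transform of (1) the matrix elements of $V_n$ between two excited states. If $V$ and $v$ are eigenfunctions of $L_{\rm b}$ and $L_{\rm a}$ with a common eigenvalue, this gives exactly the closed equations of [3]. No such assumption is made here.

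Put $N=z\,\partial_z$ and $Jh(z)=\int_0^1u^{\mu-1}h(uz)\,du$, so that $(\mu+N)J=1$. Expression (7) equals $\mathcal M(\tau)z^n$, where

$$
\mathcal M(\tau)h=J\big[\varphi_{\rm a}(z\tau)\,h+\Delta(z\tau)\,Jh\big].
$$

Hence $W_n=\mu^{-1}(\mu+N)h|_{z=1}$, where

$$
\partial_th(t)=-k^2\int_0^t\mathcal M(\tau)h(t-\tau)\,d\tau,\qquad h(0,z)=z^n .\tag{9}
$$

We first check that the Laplace transform exists for every $p>0$. For any integer $\ell$, write $h=\sum_{j<\ell}h_j(t)z^j+z^\ell\eta(t,z)$. We have $\mathcal M(\tau)z^j=z^j/(\mu+j)+O(z^{j+1})$. By assumption 3, the higher Taylor coefficients and the remainders are polynomially bounded in $\tau$.

Each $h_j$ is therefore a harmonic oscillator driven by the lower coefficients, and it grows at most polynomially. In the norm $\sup|h|/z^\ell$, the operator $\mathcal M(\tau)$ has norm at most $2/(\mu+\ell)$. So the exponential growth rate of $\eta$ is at most $|k|\sqrt{2/(\mu+\ell)}$. Since $\ell$ is arbitrary, $h$ and $W_n$ grow subexponentially.

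Denote Laplace transforms by hats, and set $y=p\,J\hat h/(\mu+n)$. Both $y$ and $Ny$ are bounded on $(0,1]$. Applying $\mu+N$ to the transform of (9) gives

$$
(\mu+N)^2y+\alpha Ny+\beta y=z^n,\qquad p\hat W_n=w_n\,[1-\alpha Ny-\beta y]_{z=1},\tag{10}
$$

$$
\alpha(z)=\frac{k^2}{p}\int_0^\infty e^{-p\tau}\varphi_{\rm a}(z\tau)\,d\tau,\qquad \beta(z)=\frac{\mu^2k^2}{p}\int_0^\infty e^{-p\tau}\varphi_{\rm b}(z\tau)\,d\tau .
$$

## VI. Large-scale asymptotic

As in [2,3], define $\overline W_n(p,k)=\lim_{\varepsilon\to0}\varepsilon^2\hat W_n(\varepsilon^2p,\varepsilon k)$. Fix $p>0$ and $k\ne0$, and put $\kappa=D_{\rm a}k^2/p$. Under this scaling $\alpha\to\kappa/z$ and $\beta\to\mu r\kappa/z$, locally uniformly on $(0,1]$. To pass to the limit we need a uniform bound near $z=0$.

By the spectral theorem, $\varphi_{\rm a,b}$ are positive mixtures of exponentials whose rates are bounded away from zero. So $\alpha$ and $\beta$ both lie between constant multiples of $1/(\varepsilon^2+z)$. In particular $0<\beta_0\le\beta/\alpha\le\beta_1$, with constants independent of $\varepsilon$.

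Put $\lambda=\beta_1+1$ and $q=Ny+\lambda y$. Equation (10) becomes

$$
Nq+(2\mu+\alpha-\lambda)\,q=z^n+\big[\lambda\alpha-\beta-(\mu-\lambda)^2\big]\,y .
$$

For $z\le z_0$, with $z_0$ and $\varepsilon$ small, $\alpha$ is large. Then $2\mu+\alpha-\lambda\ge1$, and the bracket lies between $0$ and $(1-\vartheta)\lambda(2\mu+\alpha-\lambda)$ for a fixed $\vartheta>0$. Variation of constants from $z=0$ gives, on $(0,z_0]$,

$$
\lambda\sup|y|\le\sup|q|\le1+(1-\vartheta)\sup|q| .
$$

Thus $y$ and $Ny$ are bounded uniformly in $\varepsilon$. Gronwall's inequality extends the bound to $[z_0,1]$. By the Arzelà–Ascoli theorem, $(y,Ny)$ converges along subsequences to a bounded solution of

$$
(\mu+N)^2y+\frac\kappa z\,(N+\mu r)\,y=z^n .\tag{11}
$$

The same estimate without the source shows that this solution is unique. Hence the whole family converges.

To find the solution, put

$$
m_j=\frac{\Gamma(b+j)^2\,\Gamma(c)}{\Gamma(b)^2\,\Gamma(c+j)},\qquad 
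y=\frac{z^n}{2\pi i}\int_{\operatorname{Re}j=1/2}\frac{\pi}{\sin\pi j}\Big(\frac z\kappa\Big)^j\frac{m_j\,dj}{(b+j-1)^2}.
$$

The integral converges exponentially, and $y$ and $Ny$ are bounded. The first term of (11) is the same integral without the denominator $(b+j-1)^2$.

Since $(c+j-1)\,m_j=(b+j-1)^2m_{j-1}$, the second term of (11) is minus that integral, taken along $\operatorname{Re}j=-1/2$. The sum of the two terms is the residue at $j=0$, which is $z^n$. So $y$ solves (11), and

$$
p\,\overline W_n=\frac{w_n}{2\pi i}\int_{\operatorname{Re}j=1/2}\frac{\pi}{\sin\pi j}\,\kappa^{-j}m_j\,dj .\tag{12}
$$

Tricomi's function $\Psi$ satisfies [9]

$$
\int_0^\infty x^{\sigma-1}e^{-x}\,\Psi(a,1;x)\,dx=\frac{\Gamma(\sigma)^2}{\Gamma(a+\sigma)},\qquad \operatorname{Re}\sigma>0 .
$$

So $m_j$ is the $j$-th moment of $x=D_{\rm a}/D$ under the weight (13) below. Moreover, $\pi/\sin\pi j$ is the Mellin transform that turns (12) into the average of $x/(x+\kappa)$.

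After inverting the Laplace and Fourier transforms, we must average $x^{d/2}e^{-\xi x}$, where $d$ is the dimension and $\xi=\mathbf R^2/4D_{\rm a}t$. Expanding in $\xi$ and continuing analytically gives (14).

**Result 2 (shortened equations).** *The limit exists and equals $\overline W_n=w_n\int_0^\infty U_n(D)\,dD/(p+Dk^2)$, where*

$$
U_n(D)=\frac{\Gamma(c)}{\Gamma(b)^2\,D}\Big(\frac{D_{\rm a}}D\Big)^be^{-D_{\rm a}/D}\;\Psi\Big(\mu(r-1),1;\frac{D_{\rm a}}D\Big).\tag{13}
$$

*In space and time,*

$$
\overline W_n(t,\mathbf R)=\frac{w_n\,m_{d/2}}{(4\pi D_{\rm a}t)^{d/2}}\;{}_2F_1\Big(b+\frac d2,\,b+\frac d2;\,c+\frac d2;\,-\frac{\mathbf R^2}{4D_{\rm a}t}\Big).\tag{14}
$$

The moments $\int D^sU_n\,dD=D_{\rm a}^sm_{-s}$ converge for $s<b$. They reproduce all the moments (8) of the full chain, for every $n$.

There are three cases.

- **$r=1$.** Here $\Psi=1$, and (13) and (14) are the inverse-gamma and Student laws of [3].
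- **$r>1$.** The ratio $D_{\rm a}/D$ is the product of independent Gamma$(b)$ and Beta$(b,c-b)$ variables, so (14) is positive. Its tail is $|\mathbf R|^{-2b-d}\ln|\mathbf R|$.
- **$r<1$.** Now $c<b$, so $\int|\mathbf R|^{2c}\,\overline W_n\,d\mathbf R$ converges absolutely. It is proportional to $m_{-c}=0$. Hence (14) takes negative values.

Thus the limiting path law is nonnegative if and only if $r\ge1$.

Since $\kappa\propto1/\nu$, formula (12) also generalizes the large-scale virial relation of [3]:

$$
(c+\nu\partial_\nu)\frac{\overline W_{n+1}}{w_{n+1}}=\frac c{b^2}\,(b+\nu\partial_\nu)^2\,\frac{\overline W_n}{w_n}.
$$

## VII. Statistical moments and 1/f noise

We return to the full chain and take $n=0$. The effective correlation function of the diffusivity is

$$
K(t)=\frac1{24}\,\frac{d^2}{dt^2}\Big[\langle R^4\rangle_0-3\langle R^2\rangle_0^2\Big].
$$

By (5), $\langle R^2\rangle_0=2\int_0^t(t-\tau)\varphi_{\rm b}(\tau)\,d\tau$. The subtracted term therefore contributes $-D_{\rm b}^2$ to $K$, up to an exponentially small error.

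The fourth moment has two parts. The alternating part contributes

$$
\int_0^t\big[\varphi_{\rm a}(\tau)Y_0(t-\tau)+\Delta(\tau)Y_1(t-\tau)\big]\,d\tau,\tag{15}
$$

$$
Y_j(t)=\int_0^td\tau\int_0^1z^{\mu-1}\ln^j\!\Big(\frac1z\Big)\,\varphi_{\rm b}(z\tau)\,dz .
$$

Let $I=\int_0^\infty\tau^{\mu-1}\varphi_{\rm b}\,d\tau>0$. Up to exponentially small errors,

$$
Y_0'=I\,t^{-\mu},\qquad Y_1'=t^{-\mu}(I\ln t+{\rm const}).
$$

For $\mu>1$ we also have $Y_0(\infty)=D_{\rm b}/(\mu-1)$ and $Y_1(\infty)=D_{\rm b}/(\mu-1)^2$. Since $\varphi_{\rm a}$ and $\Delta$ decay exponentially, these formulas determine the asymptotics of (15).

The other part has $E=\{1,2,3\}$. Its second factor must be $A$, because $B$ maps the first excited state to a constant. Its contribution to $K$ is a finite sum of terms

$$
\int_{\tau_1+\tau_2+\tau_3=t}d\tau\int_0^1z^{\mu-1}dz\int\rho(du)\,\Phi(\tau_1,z\tau_2,zu\tau_3).
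$$

Put $t'=t-\tau_1$, $\tau_2=\sigma t'$ and $z=\zeta/t'$. At fixed $\tau_1$ this becomes

$$
t'^{\,1-\mu}\int_0^{t'}\zeta^{\mu-1}d\zeta\int_0^1d\sigma\int\rho(du)\,\Phi\big(\tau_1,\zeta\sigma,\zeta u(1-\sigma)\big).
$$

By (6), the integral extended to $\zeta=\infty$ is bounded by

$$
Ce^{-\gamma'\tau_1}\int_0^1d\sigma\int|\rho|(du)\,\max(\sigma,u)^{-\mu}<\infty .
$$

The range $\tau_1>t/2$ is exponentially small. By dominated convergence, this part equals $({\rm const}+o(1))\,t^{1-\mu}$, with no logarithm. Adding the contributions gives the following.

**Result 3 (full chain).** *For $\mu\ne1$ there is a constant $K_2$ such that, as $t\to\infty$,*

$$
K(t)=K_\infty+t^{1-\mu}\,\big[K_1\ln t+K_2+o(1)\big],\tag{16}
$$

$$
K_\infty=D_{\rm b}^2\,\frac{2\mu r-\mu-r}{r(\mu-1)^2},\qquad K_1=\frac{(r-1)\,\mu D_{\rm a}I}{1-\mu}.
$$

*For $\mu=1$,*

$$
K(t)=\tfrac12(r-1)D_{\rm a}D_{\rm b}\ln^2t+O(\ln t).\tag{17}
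$$

*For $\mu=r=1$ this sharpens to $K(t)=D_{\rm b}^2\ln t+O(1)$.*

Under the usual correspondence between $K$ and a spectrum, for $r\neq1$ and $0<\mu<2$ the non-static noise is

$$
S_D(\omega)\propto\omega^{-(2-\mu)}\ln(1/\omega).
$$

So the exponent is $2-M/m$ whatever the rates, and it is less than unity for $1<M/m<2$. In that range the noise accompanies the static part $K_\infty$, which vanishes at $r=\mu/(2\mu-1)$.

In the same range $K_1>0$ only if $r<1$, which is exactly when (14) is not a probability density. If $r>1$, then $K-K_\infty$ has a negative non-integrable tail, so $K$ is not the covariance of a stationary process.

The closure of [3] is inexact even under its own hypothesis. Take Fokker–Planck operators with a common rate $\gamma$. Let $H_l$ be the monic Hermite polynomials in $P=(\mu+n)V_n$, whose variance is $\mu+n$. They satisfy

$$
\Pi H_l=H_l,\qquad \mathcal L_nH_l=-l\gamma H_l,\qquad PH_l=H_{l+1}+l(\mu+n)H_{l-1}.
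$$

The non-alternating part then has the integrand $(2/\mu)\,z^{\mu-1}e^{-\gamma\tau_1-\gamma z(2\tau_2+\tau_3)}$. The substitution above, together with (15), gives for $\mu<1$

$$
K(t)\simeq\big(2^{2-\mu}-1\big)\,\frac{\Gamma(1+\mu)}{1-\mu}\,D_{\rm b}^2\,(\gamma t)^{1-\mu}.
$$

This exceeds the amplitude in [3] by the factor $2^{2-\mu}-1$.

## VIII. Positivity

For $\mu>1$, formula (8) gives $\langle R^4\rangle_0/t^2\to12D_{\rm a}D_{\rm b}(\mu r-1)/(\mu-1)^2$. For $\mu\le1$, integrate (16) or (17) twice. In both cases $\langle R^4\rangle_0\to-\infty$ whenever $r<\min(1,1/\mu)$.

For example, take hard spheres in three dimensions with $M=m$. Let the BP–atom and atom–atom contact distances be $\sigma_{\rm b}$ and $\sigma_{\rm a}$. Then $r=(\sigma_{\rm a}/\sigma_{\rm b})^2$ exactly. Any impurity larger than the atoms therefore acquires a negative fourth moment.

In phase space the defect is present for all parameters. Suppose each collision operator has the form $\Lambda^+-\Lambda^-$, where $\Lambda^+$ preserves positivity and $\Lambda^-$ is a polynomially bounded collision frequency. Hard spheres are of this type.

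Assume that nonnegative measures $F_n(t)$, with velocity marginals $w_nG_n$, solve (1) in Duhamel form along free flight. Let $\mathcal E_n(t)=\{\mathbf Z=\mathbf V_nt\}$.

Dropping the loss term bounds $F_{n+1}$ by a superposition of straight trajectories with velocity $\mathbf V_{n+1}$. Their velocity law is absolutely continuous, so $\mathbf V_{n+1}\ne\mathbf V_n$ almost surely. Each trajectory thus meets $\mathcal E_n(t)$ at no more than one time. By Fubini's theorem, $F_{n+1}(t)$ gives no mass to $\mathcal E_n(t)$ for almost every $t$.

The loss term in the equation for $F_n$ is built from $F_{n+1}$, so it removes nothing from $\mathcal E_n$. Hence $F_n(t)$ keeps its whole mass $w_n$ there, which means

$$
F_n=w_nG_n\,\delta(\mathbf Z-\mathbf V_nt)\quad\text{for every }n .
$$

The collision term in the Duhamel formula for $F_0$ must then vanish. But its moment against $RV$ equals $\tfrac12t^2\langle VL_{\rm b}V\rangle<0$, a contradiction.

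**Result 4 (full chain).** *For such operators, whatever the masses and rates, (1) has no nonnegative solution with velocity marginals $w_nG_n$ on any interval $[0,t_0]$ with $t_0>0$.*

## IX. Resume

The moment equations of Kuzovlev's chain have been solved without closure and without assuming equal relaxation rates. The diffusive moments are given by (8), and the diffusivity correlations by (16) and (17). The spectral exponent $2-M/m$ survives unequal rates, gains a logarithm, and falls below unity for $1<M/m<2$.

The Student law of [3] is the case $r=1$ of the hypergeometric law (14). Convergence to (14) is proved for the shortened equations, in the Laplace–Fourier sense used in [3]. For the full chain I have proved agreement with every convergent even moment of (14), but not convergence in distribution.

Finally, the chain never depletes its collisionless component and therefore loses positivity. It cannot be the exact low-density limit of a gas of hard spheres, so its 1/f noise does not conflict with the Gaussian limit of [5,6].
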